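\documentclass[12pt]{article}
\usepackage{amssymb,amsmath,amsthm,hyperref}

\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Lang}{\mathcal{L}_{\Ss}}
\newcommand{\ga}{\mathbb{G}_{\mathrm{a}}}
\newcommand{\gm}{\mathbb{G}_{\mathrm{m}}}
\newcommand{\Aff}{\mathbb{A}}
\newcommand{\alg}{\mathrm{alg}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\Step}[1]{\par\medskip\noindent\textbf{Step #1.}\ }
\DeclareMathOperator{\td}{td}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\grk}{grk}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\loc}{Loc}
\DeclareMathOperator{\cl}{cl}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}[prop]{Corollary}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem*{thm}{Theorem}
\theoremstyle{definition}
\newtheorem{defn}[prop]{Definition}

\title{A short proof of Kirby's theorem on the exponential differential equations of semiabelian varieties}
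\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of Kirby's axiomatization of the exponential differential equations of semiabelian varieties. It rests on one formula for the rank of a family of differential forms. The formula turns both the Schanuel property and rotundity into Jacobian conditions, which shows that the axioms are first order and that they hold in differentially closed fields. Completeness is then proved by a direct back-and-forth argument. Neither an amalgamation construction nor the weak CIT is needed, and Ax's theorem is proved along the way.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The exponential differential equation}

In a differential field $\gen{F;+,\cdot,D}$ of characteristic zero, with constant field $C$, the equation $Dy=yDx$ with $y\neq0$ stands in for $y=e^x$. Ax \cite{Ax71} showed that its solutions satisfy few polynomial relations. If $(x_1,y_1),\ldots,(x_n,y_n)$ are solutions, with $n\ge1$ and the $x_i$ linearly independent over $\mathbb{Q}$ modulo $C$, then they have transcendence degree at least $n+1$ over $C$.

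Kirby \cite{Kir09} found a matching existence statement, and proved that the two together determine the first order theory of the equation in a differentially closed field. His theorem covers any collection of semiabelian varieties over the constants. We give a shorter proof in the same generality.

\subsection{Semiabelian varieties}\label{conventions}

All fields have characteristic zero, and all groups are commutative and written additively. We write $\td(a/k)$ for the transcendence degree of $k(a)$ over $k$, and $\loc(a/k)$ for the algebraic locus of $a$ over $k$. Points of varieties are coded as tuples by means of affine charts.

A \emph{semiabelian variety} $S$ is an extension of an abelian variety by a torus. Its Lie algebra is $LS$, and its tangent bundle is the group $TS=LS\times S$. A homomorphism $f$ induces maps $Lf$ and $Tf$. For a connected algebraic subgroup $H\subseteq S$, we write $g_H$ and $V_H$ for the images in $T(S/H)=TS/TH$ of a point $g$ and a subvariety $V$ of $TS$. We use two standard facts about algebraic groups.
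\begin{enumerate}
\item[(G1)] Connected algebraic subgroups and quotients of $S$ are semiabelian, and every homomorphism $S\to\ga$ is zero. If $S$ is defined over $k$ then all its algebraic subgroups are defined over $k^\alg$.
\item[(G2)] If $Z$ is an irreducible subvariety of an algebraic group, the subgroup $\gen{Z}$ generated by $Z-Z$ is closed and connected. For some $m$ it is the image of $Z^{2m}$ under the alternating sum map \cite[Proposition 2.2]{Bor91}.
\end{enumerate}
If $S$ is defined over $C$, its exponential differential equation is $Dx=lD_S(y)$, where $(x,y)\in TS$ and $lD_S$ is the logarithmic derivative. The solution set is denoted by $\Gamma_S$.

Let $\Ss$ be a collection of semiabelian varieties over a countable field $C_0$. We keep the conventions of \cite[\S2.1]{Kir09}: finite products, connected subgroups and quotients of members of $\Ss$ belong to $\Ss$, and homomorphisms between members are defined over $C_0$. There are only countably many isomorphism types, so we take $\Ss$ to be countable. The language $\Lang$ consists of the field language, names for the elements of $C_0$, and predicates for $C$ and for each $\Gamma_S$ with $S\in\Ss$. Any differential field whose constants contain $C_0$ has a reduct to $\Lang$.

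\subsection{Outline of the paper}

Section~\ref{axioms section} recalls the theory $T_\Ss$. Its principal axioms are the Schanuel property SP and existential closedness EC, the latter in the corrected form of \cite{Kir19}. Our aim is the following result, which is \cite[Theorem 4.11]{Kir09}.

\begin{thm}[\ref{main}]
The axioms of $T_\Ss$ are first order expressible, and they axiomatize the complete theory of the $\Lang$-reduct of a differentially closed field.
\end{thm}

Kirby's proof has three parts. The first is an amalgamation construction after Hrushovski \cite{Hru93}, whose limit is characterized using a pregeometry and generic hyperplane sections. The second verifies the axioms in differential fields. The third shows that they are first order: compactness gives a uniform Schanuel property, that gives the weak CIT on atypical intersections, and a study of atypical images then shows that rotundity is definable. The closedness axioms were corrected in \cite{BK18,Kir19}, and Aslanyan \cite{Asl22} reworked the construction in a general setting. For tori, Aslanyan, Eterovi\'c and Kirby \cite{AEK21} gave another proof of EC, and Pillay \cite{Pil26} gives a recent account of Ax's theorem. To our knowledge the first and third parts have not been replaced.

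In section~\ref{diff section} we attach to a point $g\in TS$ the rank $\rk(g/k)$ of the differential forms which define $\Gamma_S$, and prove that
\[\rk(g/k)=\min_H\bigl(\dim H+\td(g_H/k)\bigr).\]
Both SP and EC follow in a few lines. The ingredients of this formula are known. Passing to the constants of the derivations which annihilate the forms is the method of \cite{AEK21}. The rest is the argument of Ax \cite{Ax71,Ax72}, with the improvement due to Kowalski in \cite[Proposition 3.7]{Kir09}. The link between rotundity and transversality also appears analytically in \cite[\S6]{Kir19}, and Gao \cite{Gao20} has a rank criterion of the same shape for Betti maps.

The main savings come in section~\ref{fot section}. The rank formula expresses SP and rotundity by Jacobian matrices, so the third part of Kirby's proof is no longer needed. From the first part we keep only the definitions of the predimension and of self-sufficiency. We do not need submodularity, hulls, amalgams or hyperplane sections. They are replaced by two short counting arguments in saturated models, propositions~\ref{extension} and~\ref{generic}. The weak CIT and the description of $T_\Ss$ by a Fra\"iss\'e limit are separate results of \cite{Kir09}, which we neither use nor reprove.

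\section{The axioms}\label{axioms section}

\subsection{The universal theory}

Here are the first axioms for an $\Lang$-structure $F$, with the labels of \cite{Kir09}. The letters $S,R,H$ range over $\Ss$, and a point is \emph{constant} if its coordinates lie in $C$.
\begin{enumerate}
\item[U1] $F\supseteq C$ are algebraically closed fields, and the constant symbols name a copy of $C_0$ in $C$.
\item[U2] $\Gamma_S$ is a subgroup of $TS$.
\item[U3] Every constant point of $TS$ lies in $\Gamma_S$.
\item[U4] A point $(x,0)$ or $(0,y)$ lies in $\Gamma_S$ exactly when it is constant.
\item[U5] For each homomorphism $f:S\to R$ we have $\Gamma_S\subseteq(Tf)^{-1}(\Gamma_R)$, with equality when $f$ is an isogeny.
\item[U6] $\Gamma_H=\Gamma_S\cap TH$ when $H\subseteq S$.
\item[U7] $\Gamma_{S\times R}=\Gamma_S\times\Gamma_R$.
\item[SP] Whenever $S\ne0$, $g\in\Gamma_S$ and $\td(g/C)\le\dim S$, we have $g\in TH+TS(C)$ for some proper subgroup $H$ of $S$.
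\end{enumerate}
We call an element of any $\Gamma_S$ a \emph{$\Gamma$-point}, and mostly use U1--U7 without comment.

\begin{defn}
For $g\in TS$ with locus $V$ over $C$, let $J(g)$ be the smallest algebraic subgroup $J$ of $S$ such that $V-V\subseteq TJ$. The \emph{group rank} of $g$ is $\grk(g)=\dim J(g)$.
\end{defn}
In characteristic zero, $T$ commutes with intersections and inverse images of subgroups. So $J(g)$ exists, and for every homomorphism $f$,
\begin{equation}\label{J functorial}
J(Tf(g))=f(J(g)).
\end{equation}
Since $V$ is irreducible, $J(g)$ is connected. It is the smallest connected $J$ for which $g_J$ is constant, or equivalently for which $g\in TJ+TS(C)$.

\subsection{Rotundity and existential closedness}

\begin{defn}
A subvariety $V$ of $TS$ is \emph{rotund} if it is irreducible and $\dim V_H\ge\dim S/H$ for every connected algebraic subgroup $H$ of $S$.
\end{defn}
Allowing disconnected subgroups would change neither this definition nor SP. The theory $T_\Ss$ consists of U1--U7, SP and the next two axioms.
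\begin{enumerate}
\item[EC] Every rotund subvariety of $TS$, defined over $F$, meets $\Gamma_S$.
\item[NT] $F\ne C$.
\end{enumerate}

In \cite[Definition 2.30]{Kir09}, EC has a further clause, asking for a point outside every member of a given family of proper subvarieties with constant parameters. That clause is false in differential fields. The curve $x=y$ in $T\gm$ is rotund, but $Dx=Dx/x$ forces $Dx=0$, so the family of constant points of the curve cannot be avoided. The need for a correction is noted in \cite[\S4]{AEK21}, and the form above is that of \cite[Fact 2.3]{Kir19}. Nothing is lost by it: since $T_\Ss$ is complete, it implies each instance of the clause which is true in differentially closed fields.

\section{Reducts of differential fields}\label{diff section}

\subsection{Differential forms}

Let $C_0\subseteq k\subseteq K$ be fields, with $K$ algebraically closed. The $K$-vector space $\Omega(K/k)$ of K\"ahler differentials has dual $\Der(K/k)$, and is unchanged if $k$ is replaced by $k^\alg$. For an intermediate field $E$, the span $K\,dE$ has dimension $\td(E/k)$, and is the kernel of $\Omega(K/k)\to\Omega(K/E)$.

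Let $G$ be an algebraic group over $k$. Take a basis $(e_i)$ of $LG$ over $k$, and the dual basis $(\zeta_i)$ of invariant forms. For $y\in G(K)$ put
\[\theta(y)=\sum_i e_i\otimes y^*\zeta_i\ \in\ LG\otimes\Omega(K/k).\]
We use the following standard properties; see \cite[Chapter III]{Ser88} and \cite{Mar00}. The map $\theta$ is additive and commutes with homomorphisms. Its components $y^*\zeta_i$ are closed forms, and they span $K\,d(k(y))$. Its value on a derivation $D$ is the logarithmic derivative $lD_G(y)$.

For $g=(x,y)\in TS(K)$ put $\omega(g)=\theta(y)-dx\in LS\otimes\Omega(K/k)$. The exponential differential equation then reads $\omega(g)(D)=0$. We have
\begin{equation}\label{omega}
\omega(g+g')=\omega(g)+\omega(g'),\qquad \omega(Tf(g))=Lf(\omega(g)),
\end{equation}
and $\omega(g)=0$ when $g$ is algebraic over $k$.

\begin{defn}
Let $\Lambda(g/k)\subseteq K\,d(k(g))$ be the span of the components of $\omega(g)$, and let $\rk(g/k)$ be its dimension. We say that $g$ is \emph{rigid} over $k$ if $\rk(g/k)=\td(g/k)$, that is, if the inclusion is an equality.
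\end{defn}
Rigid points play the part of solutions of Khovanskii systems in exponential fields \cite{Kir10}. Using a basis of $LS$ which extends a basis of $LH$, we see that for every connected $H\subseteq S$,
\begin{equation}\label{upper}
\rk(g/k)\ \le\ \dim H+\rk(g_H/k)\ \le\ \dim H+\td(g_H/k).
\end{equation}

\subsection{The rank formula}

\begin{prop}\label{rank formula}
For each $g\in TS(K)$ there is a connected algebraic subgroup $H$ of $S$ such that $g_H$ is rigid over $k$ and
\[\rk(g/k)=\dim H+\td(g_H/k).\]
\end{prop}

\begin{proof}
Write $g=(x,y)$ and $\Lambda=\Lambda(g/k)$. Let $\Delta\subseteq\Der(K/k)$ be the annihilator of $\Lambda$, and let $E$ be the field of common constants of $\Delta$. Then $E$ is algebraically closed, and by duality $E=\{z\in K: dz\in\Lambda\}$. In particular $K\,dE\subseteq\Lambda$, so
\begin{equation}\label{split}
\rk(g/k)=\rk(g/E)+\td(E/k).
\end{equation}
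Take $H=\gen{\loc(y/E)}$, so that $y_H$ is an $E$-point. The components of $dx_H=\theta(y_H)-\omega(g_H)$ lie in $\Lambda$, so $x_H$ is an $E$-point too.

We claim that $\rk(g/E)=\dim H$. Given this, (\ref{split}) yields $\rk(g/k)\ge\dim H+\td(g_H/k)$. Both inequalities in (\ref{upper}) are then equalities, which proves the proposition.

To prove the claim we work in $\Omega(K/E)$. Subtracting an $E$-point from $g$ changes neither $H$ nor $\omega(g)$, so we may assume that $g\in TH$. Let $\omega_i=y^*\zeta_i-dx_i$ be the components of $\omega(g)$ in a basis of $LH$, and suppose that they are linearly dependent.

\Step{1: Constant coefficients}
Take a shortest relation $\sum a_i\omega_i=0$, scaled so that some $a_i$ is $1$. The $\omega_i$ are closed, so $\sum da_i\wedge\omega_i=0$. Each $D\in\Delta$ annihilates the $\omega_i$, so contracting with $D$ gives $\sum(Da_i)\omega_i=0$. This relation is shorter, hence trivial. Thus every $a_i$ lies in $E$.

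\Step{2: A subgroup of $\ga\times H$}
Let $\zeta=\sum a_i\zeta_i$, a nonzero invariant form on $H$. Let $t$ be the coordinate on $\ga$, and let $Z\subseteq\ga\times H$ be the locus of $(\sum a_ix_i,\,y)$ over $E$. Our relation says that the invariant form $\zeta-dt$ pulls back to zero at a generic point of $Z$. By (G2), a generic point of $G=\gen{Z}$ is an alternating sum of generic points of $Z$. So, by additivity, $\zeta-dt$ restricts to zero on $G$.

It follows that $G$ does not contain $\ga\times0$, and therefore meets it trivially. Also $G$ projects onto $H$, by the choice of $H$. Hence $G$ is the graph of a homomorphism $H\to\ga$, and (G1) gives $G=0\times H$. But then $\zeta=0$, a contradiction.
\end{proof}

\begin{cor}\label{rotund criterion}
Let $k$ be algebraically closed and $g\in TS(K)$. Then $V=\loc(g/k)$ is rotund if and only if $\rk(g/k)=\dim S$.
\end{cor}
\begin{proof}
By (\ref{upper}) and the proposition, $\rk(g/k)$ is the least value of $\dim H+\dim V_H$. The value at $H=S$ is $\dim S$.
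\end{proof}

\subsection{The Schanuel property}

The next lemma concerns abstract structures, with no derivation given.

\begin{lemma}\label{SP forms}
For a structure satisfying U1--U7, the following are equivalent.
\begin{enumerate}
\item[(i)] SP holds.
\item[(ii)] $\td(g/C)>\grk(g)$ for every nonconstant $\Gamma$-point $g$.
\item[(iii)] Every $\Gamma$-point which is rigid over $C$ is constant.
\end{enumerate}
\end{lemma}
\begin{proof}
For (i)$\Rightarrow$(ii), translate $g$ by a constant point into $\Gamma_{J(g)}$, and apply SP to the group $J(g)$. For (ii)$\Rightarrow$(iii), note that $\rk(g/C)\le\grk(g)$, by (\ref{upper}) with $H=J(g)$.

Assume (iii), and let $g\in\Gamma_S$ with $S\neq0$ and $\td(g/C)\le\dim S$. Take $H$ from proposition~\ref{rank formula}, with $k=C$. Then $g_H$ is a rigid $\Gamma$-point, so it is constant, and $\rk(g/C)=\dim H$. If $H$ were $S$ then $g$ would be rigid, hence constant, and so $\dim S=\rk(g/C)=0$. Thus $H$ is proper, and SP holds.
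\end{proof}

\begin{prop}\label{reduct SP}
The $\Lang$-reduct of an algebraically closed differential field satisfies U1--U7 and SP.
\end{prop}
\begin{proof}
The constants are algebraically closed, which gives U1. Axioms U3 and U4 hold because $\theta(y)(D)=0$ exactly when $y$ is constant, and likewise for $dx$. Axioms U2 and U5--U7 follow from (\ref{omega}), since $Lf$ is injective when $f$ is an isogeny or an inclusion.

If a $\Gamma$-point $g$ is rigid over $C$, then $D$ annihilates $\Lambda(g/C)$, which contains the differentials of all the coordinates of $g$. So $g$ is constant, and lemma~\ref{SP forms} gives SP.
\end{proof}

\subsection{Existential closedness}

\begin{prop}\label{reduct EC}
The $\Lang$-reduct of a differentially closed field $F$ satisfies EC, and so is a model of $T_\Ss$.
\end{prop}
\begin{proof}
Let $g$ be a generic point over $F$ of a rotund variety $V$, and extend $D$ in any way to a derivation $D_1$ of $K=F(g)^\alg$. By corollary~\ref{rotund criterion}, the components of $\omega(g)$ have linearly independent images in $\Omega(K/F)$. So there is $D_2\in\Der(K/F)$ with $\omega(g)(D_2)=\omega(g)(D_1)$. The derivation $D_1-D_2$ extends $D$ and makes $g$ a $\Gamma$-point. As $F$ is an existentially closed differential field, $V$ has a $\Gamma$-point in $F$. Axiom NT is clear, and the rest is proposition~\ref{reduct SP}.
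\end{proof}

\section{The first order theory}\label{fot section}

\subsection{Definability of the axioms}

We first strengthen EC by the Rabinowitsch trick, which is used for the same purpose in \cite{Kir09}.

\begin{lemma}\label{density}
If $F$ satisfies U1--U7 and EC, then $\Gamma_S\cap V$ is Zariski dense in every rotund $V\subseteq TS$.
\end{lemma}
\begin{proof}
We may assume that $S\ne0$. Let $O$ be a nonempty affine open subset of $V$. For large $l$ there is a closed embedding $\iota$ of $O$ into the affine space $L(S^l)$. Then
\[V'=\{(v,(\iota(v),y)): v\in O,\ y\in S^l\}\]
is closed and irreducible in $TS\times T(S^l)$. At a generic point over $F$, the components of $\omega(v)$ are independent by corollary~\ref{rotund criterion}, and those of $\theta(y)-d\iota(v)$ are independent modulo the differentials of $F(v)$. So $V'$ is rotund, by the same corollary. A $\Gamma$-point of $V'$ projects to a $\Gamma$-point of $O$.
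\end{proof}

Let $n=\dim S$, and cover $TS$ by finitely many affine charts over $C_0$. Regard each chart $U$ as a closed subvariety of some $\Aff^r$. On $U$, the components of $\omega$ are the restrictions of polynomial $1$-forms $w_1,\ldots,w_n$ on $\Aff^r$, defined over $C_0$.

\begin{lemma}\label{jacobian}
A point $g\in U(K)$ is rigid over $k$ if and only if there are polynomials $f_1,\ldots,f_m$ over $k$ such that
\begin{equation}\label{khovanskii}
f_1(g)=\cdots=f_m(g)=0\quad\text{and}\quad (df_1,\ldots,df_m,w_1,\ldots,w_n)\text{ has rank $r$ at $g$}.
\end{equation}
In particular, a point which is rigid over $k$ is rigid over any larger field.
\end{lemma}
\begin{proof}
The space $K\,d(k(g))$ is the quotient of the cotangent space of $\Aff^r$ at $g$ by the differentials of the polynomials over $k$ which vanish at $g$. Rigidity says that the $w_i$ span this quotient.
\end{proof}

\begin{prop}\label{first order}
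The theory $T_\Ss$ is first order axiomatizable.
\end{prop}
\begin{proof}
Axioms U1--U7 and NT are first order as they stand. For each chart $U$ and each bound on the number and degrees of the $f_j$, the following two statements are first order.
\begin{enumerate}
\item[SP$^*$] If the $f_j$ have coefficients in $C$, then every $g\in\Gamma_S\cap U$ which satisfies (\ref{khovanskii}) is constant.
\item[EC$^*$] Suppose the $f_j$ have coefficients in $F$, the set
\[Z=\{z\in\Aff^r: f_0(z)\neq0,\ f_1(z)=\cdots=f_m(z)=0\}\]
lies in $U$, and $df_1,\ldots,df_m,w_1,\ldots,w_n$ are linearly independent at some point of $Z$. Then $Z$ meets $\Gamma_S$.
\end{enumerate}
By lemmas~\ref{SP forms} and~\ref{jacobian}, the scheme SP$^*$ is equivalent to SP.

Take $Z$ as in EC$^*$. At the given point $Z$ is smooth, and the $w_i$ are independent on its tangent space. They remain so at a generic point of the component through that point. By corollary~\ref{rotund criterion}, this component is an open subset of a rotund variety. So EC implies EC$^*$, by lemma~\ref{density}.

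Conversely, any irreducible $V\subseteq TS$ has a nonempty open subset of the form $Z$ in some chart, with $df_1,\ldots,df_m$ independent at each point. If $V$ is rotund, then by corollary~\ref{rotund criterion} the $w_i$ are independent on the tangent space at a general point. So EC$^*$ implies EC.
\end{proof}

\subsection{Self-sufficient tuples}

Let $M$ and $M'$ be $\aleph_1$-saturated models of $T_\Ss$ with the same constant field $C$. We compare finite tuples from them, and measure everything over $C$.

\begin{defn}
A \emph{marked tuple} is a pair $p=(u,g)$, where $u$ is a finite tuple of field elements and $g$ is a $\Gamma$-point. Its \emph{predimension} is
\[\delta(p)=\td(p/C)-\grk(g).\]
If $q=(v,b)$ is another, then $pq$ denotes $(uv,(g,b))$. We call $p$ \emph{self-sufficient} if $\delta(pq)\ge\delta(p)$ for every marked tuple $q$ in the same model. Marked tuples $p$ in $M$ and $p'$ in $M'$ \emph{match} if both are self-sufficient and they have the same locus over $C$, in the same space $\Aff^l\times TS$.
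\end{defn}

A field element or a $\Gamma$-point is regarded as a marked tuple whose other entry is trivial. By lemma~\ref{SP forms}, $\delta(g)>0$ for every nonconstant $\Gamma$-point $g$, so the empty tuple is self-sufficient. The value of $\delta(p)$ depends only on the locus of $p$ over $C$. If $p$ is self-sufficient and $\delta(pq)\le\delta(p)$, then equality holds and $pq$ is self-sufficient too.

By a \emph{base} for $p$ we mean a countable algebraically closed field $k$, with $C_0\subseteq k\subseteq C$, over which $\loc(p/C)$ is defined. The last condition is equivalent to $\td(p/k)=\td(p/C)$. Every tuple has a base, and a base $k$ for $p$ is a base for every tuple algebraic over $k(p)$.

\begin{lemma}\label{fibre}
Let $p=(u,g)$ be self-sufficient, with $g\in\Gamma_S$, and let $b\in\Gamma_R$. Put $J=J(g,b)$, and let $P$ be the identity component of $\{s\in R:(0,s)\in J\}$. Then $W=\loc(b/C(p)^\alg)$ is a translate of a rotund subvariety of $TP$, and
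\[\dim W-\dim P=\delta(pb)-\delta(p).\]
\end{lemma}
\begin{proof}
By (\ref{J functorial}), $J$ projects onto $J(g)$. So $\dim P=\grk(g,b)-\grk(g)$, which gives the equation. Since $\{g\}\times W\subseteq\loc(g,b/C)$, we have $0\times(W-W)\subseteq TJ$. As $W$ is irreducible, it lies in one coset of $TP$. For connected $H\subseteq P$, (\ref{J functorial}) gives $\grk(g,b_H)=\grk(g,b)-\dim H$. So the inequality $\delta(pb_H)\ge\delta(p)$ says that $\dim W_H\ge\dim P-\dim H$.
\end{proof}

In the next proof, saturation provides a point which is generic over a countable field, and SP shows that it is generic over all the constants. For related passages from existence to genericity, see \cite[\S4]{Asl22} and \cite[\S11]{BK18}.

\begin{prop}\label{extension}
Suppose that $p$ and $p'$ match, and that $b\in\Gamma_R(M)$ satisfies $\delta(pb)=\delta(p)$. Then there is $b'\in\Gamma_R(M')$ such that $pb$ and $p'b'$ match.
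\end{prop}
\begin{proof}
Use the notation of lemma~\ref{fibre}, and write $p'=(u',g')$. Extend $p\mapsto p'$ to an isomorphism $C(p)^\alg\to C(p')^\alg$ over $C$, and let $W'$ be the image of $W$. It is again a translate of a rotund subvariety of $TP$.

\Step{1: The $\Gamma$-points are dense in $W'$}
Choose $w\in W'(M')$. Since $(g',w)\in\loc(g,b/C)$, we can write $(g',w)=\gamma+(x,y)$ with $\gamma$ constant and $(x,y)\in TJ$. The variety $\{x\}\times J$ is rotund in $TJ$, so by EC there is $y_1$ with $(x,y_1)\in\Gamma_J$.

The projections of $(x,y)$ and $(x,y_1)$ to $TS$ are both $\Gamma$-points. By U4, $y-y_1$ therefore lies in a fibre of $J\to S$ over a constant point. The components of that fibre are cosets of $0\times P$, and each has a constant point. So after adding a constant point of $J$ to $y_1$ we have $y-y_1\in0\times P$.

Now $\gamma+(x,y_1)$ is a $\Gamma$-point $(g',\alpha)$ with $\alpha\in w+TP$. Thus $W'-\alpha$ is a rotund subvariety of $TP$, and its $\Gamma$-points are dense by lemma~\ref{density}. Since $\alpha\in\Gamma_R$, the same holds for $W'$.

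\Step{2: Genericity over $C$}
Let $k$ be a base for $pb$. Then $\td(b/k(p))=\dim W$, so $W$ is defined over $k(p)^\alg$ and $W'$ over $k(p')^\alg$. By step~1 and saturation there is $b'\in\Gamma_R(M')$ which is generic in $W'$ over $k(p')^\alg$. Then $pb$ and $p'b'$ have the same locus over $k$, so
\begin{equation}\label{inclusion}
\loc(p'b'/C)\subseteq\loc(pb/C).
\end{equation}
In particular $H=J(g',b')$ is contained in $J$. Put $e=(g,b)_H$ and $e'=(g',b')_H$. Since $e'$ is constant,
\[\td(p'b'/C)\le\td(p'b'/k(e'))=\td(pb/k(e))=\td(pb/C)-\td(e/C).\]
Also $\grk(g',b')=\dim H=\grk(g,b)-\grk(e)$, by (\ref{J functorial}). Subtracting, and using the self-sufficiency of $p'$, we obtain
\[\delta(pb)=\delta(p')\le\delta(p'b')\le\delta(pb)-\delta(e).\]
So $\delta(e)\le0$, and the $\Gamma$-point $e$ is constant. Hence $H=J$, and $\delta(p'b')=\delta(pb)$. The two loci in (\ref{inclusion}) therefore have the same dimension, and are equal. Both $pb$ and $p'b'$ are self-sufficient, since $\delta$ has not increased.
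\end{proof}

\subsection{Generic elements}

For a self-sufficient $p$ in $M$, let $\cl(p)$ be the union of the fields $C(pb)^\alg$, as $b$ ranges over the $\Gamma$-points with $\delta(pb)=\delta(p)$. Proposition~\ref{extension} deals with the elements of $\cl(p)$. To find an element outside it, we approximate by polynomials of large degree with generic constant coefficients.

\begin{prop}\label{generic}
If $p$ is self-sufficient then $\cl(p)\ne M$. Each $a\notin\cl(p)$ is transcendental over $C(p)$, and $pa$ is self-sufficient.
\end{prop}
\begin{proof}
Let $a\notin\cl(p)$. For any marked tuple $q=(v,b)$,
\[\delta(paq)\ge\delta(pab)\ge\delta(pb)\ge\delta(p),\]
and the last two inequalities cannot both be equalities. So $\delta(paq)\ge\delta(p)+1\ge\delta(pa)$. Thus $pa$ is self-sufficient, and taking $q$ empty shows that $a$ is transcendental over $C(p)$.

It remains to find such an $a$. If $p$ is constant then $\cl(p)=C$ by SP, and we use NT. Otherwise write $p=(u,g)$ with $g\in\Gamma_S$, and fix a nonconstant coordinate $t$ of $p$ and a base $k$ for $p$.

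\Step{1: A countable cover of $\cl(p)$}
For $l\in\mathbb{N}$ and $R\in\Ss$, let $X_{l,R}$ be the set of $a\in M$ for which there are $c\in C^l$ and $b\in\Gamma_R$ such that
\[b\text{ is rigid over }k(p,c)\qquad\text{and}\qquad a\in k(p,c,b)^\alg.\]
By lemma~\ref{jacobian}, $X_{l,R}$ is a union of sets definable over the countable field $k(p)$.

If $\delta(pb)=\delta(p)$, then lemma~\ref{fibre} and corollary~\ref{rotund criterion} give $\rk(b/C(p))=\dim P=\td(b/C(p))$. So $b$ is rigid over $C(p)$, and by lemma~\ref{jacobian} it is rigid over $k(p,c)$ for some finite tuple $c$ of constants. Hence the $X_{l,R}$ cover $\cl(p)$. By saturation, it suffices to show that finitely many of them never cover $M$.

\Step{2: Counting constants}
Given finitely many pairs $(l,R)$, choose $m$ greater than each $l+2\dim(S\times R)$. By saturation $C$ is uncountable, so it contains $s_1,\ldots,s_m$ algebraically independent over $k$. Put
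\[a=s_1t+s_2t^2+\cdots+s_mt^m.\]
Suppose that $a\in X_{l,R}$ for one of the given pairs, with witnesses $c$ and $b$. Take $J$ and $P$ as in lemma~\ref{fibre}, and let $k'\subseteq C$ be the algebraic closure of $k(c,(g,b)_J)$. Then $\td(k'/k)<m$.

In $\Omega=\Omega(M/k'(p))$, both $\omega(g)$ and $\omega((g,b)_J)$ vanish. So $\omega(g,b)=(0,\omega(b))$ lies in $LJ\otimes\Omega$, that is, $\omega(b)\in LP\otimes\Omega$. As $b$ is rigid over $k'(p)$,
\[\td(b/k'(p))=\rk(b/k'(p))\le\dim P\le\td(b/C(p)),\]
where the last inequality is from lemma~\ref{fibre}. Since $k'$ is a base for $p$, this shows that it is a base for $pb$, and hence for $(t,a)$. But $\loc(t,a/C)$ is the graph of the polynomial with coefficients $s_1,\ldots,s_m$. So every $s_i$ lies in $k'$, contradicting $\td(k'/k)<m$.
\end{proof}

\subsection{Completeness}

\begin{theorem}\label{main}
The axioms of $T_\Ss$ are first order expressible, and they axiomatize the complete theory of the $\Lang$-reduct of a differentially closed field.
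\end{theorem}
\begin{proof}
By propositions~\ref{reduct EC} and~\ref{first order}, we need only show that any two countable models of $T_\Ss$ are elementarily equivalent. Let $M$ and $M'$ be their ultrapowers by a nonprincipal ultrafilter on $\mathbb{N}$. These are $\aleph_1$-saturated. Their constant fields are algebraically closed of cardinality $2^{\aleph_0}$, so we may identify them over $C_0$.

Each matching pair $p,p'$ determines a field isomorphism $\sigma:C(p)\to C(p')$ over $C$. We show that these maps form a back-and-forth system. There is at least one, because the empty tuples match.

First, $\sigma$ is an isomorphism of $\Lang$-substructures. If a $\Gamma$-point $b$ has coordinates in $C(p)$, then $\delta(pb)\le\delta(p)$, so equality holds. Proposition~\ref{extension} gives a $\Gamma$-point $b'$ such that $pb$ and $p'b'$ have the same locus, and this forces $b'=\sigma(b)$. The same applies to $\sigma^{-1}$.

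Now let $a\in M$. Suppose that $a\in\cl(p)$, say $a\in C(pb)^\alg$ with $\delta(pb)=\delta(p)$. Take $b'$ from proposition~\ref{extension}. As $M'$ is algebraically closed, there is $a'\in M'$ such that $pba$ and $p'b'a'$ have the same locus over $C$. Adding an algebraic element does not change $\delta$, so these tuples match. If instead $a\notin\cl(p)$, then by proposition~\ref{generic} there is $a'\in M'$ outside $\cl(p')$, and $pa$ matches $p'a'$.

In both cases $\sigma$ extends to a map of the system defined at $a$. The same holds with $M$ and $M'$ exchanged, so $M\equiv M'$.
\end{proof}

\end{document}
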